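\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypo}{Hypothesis}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\eps{\varepsilon}
\def\un{{\bf 1}}
\def\d{\partial}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cV{{\mathcal V}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\cR{{\mathcal R}}
\def\cA{{\mathcal A}}
\def\cN{{\mathcal N}}
\def\op{_\sharp}
\def\rhod{\rho_{\rm d}}
\def\rhond{\rho_{\rm od}}
\def\rhoapp{\rhod^{\rm app}}
\def\rhopol{\rhod^{\rm pol}}
\def\rholim{\rhod^{\rm lim}}
\def\Psidom{\Psi^{\rm dom}}
\def\Psilim{\Psi^{\rm lim}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
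\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\nopagebreak\noindent}

\title{Rate equations for the Bloch model:\\ optimal thresholds and error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bloch equations for an atom with finitely or infinitely many energy levels in a quasiperiodic field. The coupling has size $\eps$, the damping of coherences has size $\eps^\mu$, and degeneracies are lifted at order $\eps^p$. For $\mu<1/2$, Bid\'egaray-Fesquet, Castella, Dumas and Gisclon derived an explicit rate equation for the populations, with error $O(\eps^\mu+\eps^{1-2\mu})$. We prove the estimate $O(\eps^\mu+\eps^{1-\mu})$ for all $\mu<1$, and we show that neither the estimate nor the range can be improved.

Past the initial time-layer, the exact threshold for the same rate equation is $\mu_*=\min(2,1+|2p-1|)$. For finitely many levels and $1\le\mu<\mu_*$, the optimal error is $\eps^{\mu_*-\mu}$. For $\mu_*\le\mu<2$, finite systems still converge to a rate equation, in general with other rates. For $\mu\ge2$ the populations may have no limit.
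\end{abstract}

\section{Introduction}

A damped atom in a weak, rapidly oscillating field has two standard descriptions. Bloch equations follow the whole density matrix, and rate equations follow only its diagonal. Bid\'egaray-Fesquet, Castella, Dumas and Gisclon \cite{BCDG} derived the second description from the first when the damping is strong enough, and left open whether their threshold is optimal. In this article we determine the optimal thresholds and the size of the error.

\subsection{Bloch equations}

Let $\rho(t,n,m)$ be the density matrix, $\rhod(t,n)=\rho(t,n,n)$ the populations, and $\rhond$ the off-diagonal part of $\rho$, whose entries are the coherences. The model of \cite{BCDG} is
\begin{equation}\label{bloch}
\begin{split}
\eps^2\d_t\rho(t,n,m)={}&-\big(i\omega(n,m)+i\eps^p\delta(n,m)+\eps^\mu\gamma(n,m)\big)\rho(t,n,m)\\
&+i\eps\,\phi(t/\eps^2)\,[V,\rho](t,n,m)+\eps^2\,\un[n=m]\,(W\op\rhod)(t,n).
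\end{split}
\end{equation}
Level $n$ has energy $\omega(n)+\eps^p\delta(n)$, and $\omega(n,m)=\omega(n)-\omega(m)$, $\delta(n,m)=\delta(n)-\delta(m)$. The Hermitian matrix $V$ is the dipole moment. The coefficients $\gamma(n,m)$ damp the coherences, and $\gamma(n,n)=0$. The Pauli coefficients $W(n,m)\ge0$, like any family of transition rates, act through
\[
(W\op y)(n):=\sum_m\big[W(m,n)y(m)-W(n,m)y(n)\big].
\]
We take $\mu>0$ and $p>0$. The wave is quasiperiodic,
\[
\phi(\tau)=\sum_{\beta\in\Z^r}\phi_\beta\exp(i\beta\cdot\omega\,\tau),
\]
and the components of $\omega\in\R^r$ are rationally independent.

\subsection{Rate equations}

The resonant part of the coupling is the Hermitian matrix $U$ defined by $U(n,m)=V(n,m)\phi_\beta$ if $\beta\cdot\omega+\omega(n,m)=0$, and $U(n,m)=0$ if there is no such $\beta$. The rate equation is
\begin{equation}\label{rate}
\d_t\rhoapp=(\Psidom+W)\op\rhoapp,\qquad \rhoapp(0)=\rhod(0),
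\end{equation}
where
\[
\Psidom(n,m):=\frac{2\eps^\mu\gamma(n,m)\,|U(n,m)|^2}{\eps^{2\mu}\gamma(n,m)^2+\eps^{2p}\delta(n,m)^2},\qquad n\ne m.
\]
The main theorem of \cite{BCDG} concerns diagonal initial data. Under Diophantine and decay assumptions, it states that
\begin{equation}\label{old}
\|\rhod-\rhoapp\|_{L^\infty([0,T],l^2)}\le C(\eps^\mu+\eps^{1-2\mu}),\qquad \mu<1/2.
\end{equation}
The case $\delta=0$ goes back to Bid\'egaray-Fesquet, Castella and Degond \cite{BCD}.

Castella and Dumas \cite{CD} later treated the coupling with Maxwell's equations for $\mu=0$, and pointed to $\mu<1$ as the natural range of the formal analysis. Higher order averaging of the population equation, again for $\mu=0$, is carried out in \cite{BJT}. General bounds for strong damping limits and for the rotating wave approximation in open systems are given in \cite{BFNPY,BFGY}. Higher order corrections to rate equations, and Raman transitions through a detuned level, are familiar in physics (see \textit{e.g.} \cite{MSOL,HNE}). To our knowledge, \eqref{old} has remained the best estimate for Eq.~\eqref{bloch}.

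\subsection{Main results}

The small divisor assumptions of \cite{BCDG} are replaced by one boundedness condition, Hypothesis~\ref{nonres}. It follows from the assumptions of \cite{BCDG} when their decay exponent $N_\eta$ is larger than $2$. Some restriction of this kind is needed for \eqref{old} too, since that estimate can fail when $N_\eta<2$ (see Section~\ref{Sec_app}). We do not treat the borderline value $N_\eta=2$. Our initial data need not be diagonal.

\subsubsection{Approximation up to the initial time}

For finitely or infinitely many levels, we prove (Theorem~\ref{Th_main}) that
\[
\|\rhod-\rhoapp\|_{L^\infty([0,T],l^2)}\le C(\eps^\mu+\eps^{1-\mu}),\qquad 0<\mu<1.
\]
This bound is attained for each $\mu$ and $p$. For $\mu\ge1$ the left-hand side need not tend to zero.

\subsubsection{Approximation past the time-layer}

On intervals $[t_0,T]$ with $t_0>0$, the threshold becomes
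\[
\mu_*:=\min\big(2,\,1+|2p-1|\big).
\]
For $1\le\mu<\mu_*$ the error is $O(\eps^{\mu_*-\mu})$ if the number of levels is finite, or more generally under a spectral gap condition. Without a gap we obtain convergence level by level (Theorem~\ref{Th_layer}). For infinitely many levels and $p<1/2$, both statements use a summability condition on $1/\delta(n,m)$. For $\mu\ge\mu_*$, Eq.~\eqref{rate} fails for some three-level system.

\subsubsection{Beyond the threshold}

For all $\mu<2$ and all $p$, the populations of a finite system converge for $t>0$ to the solution of a rate equation, in which the wave contributes symmetric non-negative rates (Theorem~\ref{Th_lim}). This also holds for infinitely many levels if resonances only link them in finite groups. We have no result for infinite resonant groups when $\mu_*\le\mu<2$. For $\mu\ge2$ there is in general no limit.

Table~\ref{table1} sums up these results, together with the lower bounds of Theorem~\ref{Th_opt}.

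\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
 & error on $[0,T]$ & error on $[t_0,T]$ & limit for $t>0$\\
\hline\hline
$0<\mu<1$ & $\eps^{\min(\mu,1-\mu)}$ & at most $\eps^{\min(\mu,1-\mu)}$ & that of Eq.~\eqref{rate}\\ \hline
$1\le\mu<\mu_*$ & $1$ & $\eps^{\mu_*-\mu}$ & that of Eq.~\eqref{rate}\\ \hline
$\mu_*\le\mu<2$ & $1$ & $1$ & another rate equation\\ \hline
$2\le\mu$ & $1$ & $1$ & none in general
\end{tabular}
\caption{\label{table1}Worst-case order of $\rhod-\rhoapp$ for a finite number of levels.}
\end{table}

\subsection{Outline}

Section~\ref{Sec_set} contains the assumptions and an energy estimate. In Section~\ref{Sec_pop} we derive a closed equation with non-negative, time-dependent rates for an arbitrary bounded wave. The gain over \eqref{old} is made there: instead of bounding the remainder uniformly in time, we write it in a form which the dissipation absorbs. Section~\ref{Sec_main} removes the non-resonant frequencies and proves the main theorem. Sections~\ref{Sec_layer} and \ref{Sec_lim} deal with positive times, and Section~\ref{Sec_opt} gives the examples. Small divisors appear only in Section~\ref{Sec_app}.

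\section{Functional setting}\label{Sec_set}

The levels are indexed by $\N$ or by a finite set. Throughout, the real sequences $\omega(n)$ and $\delta(n)$ are bounded, $\phi$ is real and bounded, and
\begin{gather*}
0<\gamma_0\le\gamma(n,m)=\gamma(m,n)\le\gamma_1\qquad(n\ne m),\\
\sup_n\sum_m\big(|V(n,m)|+W(n,m)+W(m,n)\big)<\infty.
\end{gather*}
By Schur's test, $V$, $U$ and $W\op$ are bounded on $l^2$.

Let $\cH$ be the real Hilbert space of Hermitian matrices with square summable entries, with scalar product $\langle X,Y\rangle=\Tr XY$. We identify $l^2$ with the diagonal matrices, denote by $P$ the orthogonal projection onto them, and set $Q=1-P$. The initial datum is any fixed element of $\cH$. Norms $L^q$ are taken over a fixed interval $[0,T]$. The constants $C,c>0$ do not depend on $\eps\in(0,1]$. We use the scales
\[
g:=\eps^\mu,\qquad \theta:=\eps^{1-\mu},\qquad h:=\eps^{1-\mu/2},\qquad\text{so that}\quad h=\theta\sqrt g,\quad h^2=\eps\theta=\eps^2/g.
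\]
Let $\Gamma$ and $\Omega$ be the entrywise multiplications by $\gamma(n,m)$ and by
\[
\Omega(n,m):=-g\gamma(n,m)-i\eps^p\delta(n,m).
\]
They vanish on diagonal matrices, are invertible on off-diagonal ones, and satisfy $\Omega+\Omega^*=-2g\Gamma$.

\begin{notation}
For a Hermitian matrix $M$, set $K_MX:=i[M,X]$ and
\[
|M|_*^2:=\sup_n\sum_m|M(n,m)|^2.
\]
The restriction of $K_M$ to diagonal matrices is denoted by $\nabla_M$:
\[
(\nabla_My)(n,m)=iM(n,m)\big(y(m)-y(n)\big).
\]
\end{notation}

The operator $\nabla_M:l^2\to\cH$ has off-diagonal range and norm at most $2|M|_*$. Its adjoint is $-PK_M$. If $M$ is bounded on $l^2$, then $K_M$ is bounded and skew-adjoint on $\cH$. A direct computation gives
\begin{equation}\label{grad}
\Omega\nabla_M=\nabla_{\Omega M},\qquad
\nabla_{M_1}^*\nabla_{M_2}=\nabla_{M_2}^*\nabla_{M_1}=-\big(2\re M_1\overline{M_2}\big)\op,
\end{equation}
where the last product is taken entrywise.

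From now on we replace $\rho(t,n,m)$ by $\exp(i\omega(n,m)t/\eps^2)\rho(t,n,m)$. This changes neither the populations nor the moduli of the coherences. Set
\[
\cV(\tau,n,m):=\exp(i\omega(n,m)\tau)\,\phi(\tau)V(n,m).
\]
Functions of $\tau$ are evaluated at $\tau=t/\eps^2$, and a dot denotes $\d_t$. Eq.~\eqref{bloch} becomes
\begin{equation}\label{bloch2}
\dot\rho=\eps^{-2}\Omega\rho+\eps^{-1}K_\cV\rho+W\op P\rho.
\end{equation}
In terms of $x:=\rhod$ and $z:=\rhond$,
\begin{equation}\label{xz}
\dot x=-\eps^{-1}\nabla_\cV^*z+W\op x,\qquad
\dot z=\eps^{-2}\Omega z+\eps^{-1}\nabla_\cV x+\eps^{-1}QK_\cV z.
\end{equation}

The next hypothesis is in force in Sections~\ref{Sec_main} to \ref{Sec_lim}.

\begin{hypo}[Bounded non-resonant response]\label{nonres}
The matrix
\[
S(\tau):=\int_0^\tau\exp\big((\tau-s)\Omega\big)\big(\cV(s)-U\big)\,ds
\]
satisfies $|S(\tau)|_*\le C$ for all $\tau\ge0$ and $\eps\in(0,1]$.
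\end{hypo}

It holds, for instance, when there are finitely many levels and $\phi$ is a trigonometric polynomial. We have $\d_\tau S=\Omega S+\cV-U$. Letting $\eps\to0$ and using Fatou's lemma, we see that $S_0(\tau):=\int_0^\tau(\cV-U)\,ds$ obeys the same bound as $S$.

\begin{lemma}\label{energy}
Let $e$ take values in a Hilbert space and solve
\[
\dot e=\mathcal B(t)e-G(t)^*G(t)e+G(t)^*F+f,
\]
where $\mathcal B(t)$ and $G(t)$ are bounded operators and $\langle\mathcal B(t)v,v\rangle\le C_0\|v\|^2$. Then
\[
\|e\|_{L^\infty}+\|Ge\|_{L^2}\le C\big(\|e(0)\|+\|F\|_{L^2}+\|f\|_{L^1}\big),
\]
where $C$ depends only on $C_0$ and $T$.
\end{lemma}

\begin{proof}
Apply Gronwall's lemma to
$\d_t\|e\|^2+\|Ge\|^2\le2C_0\|e\|^2+\|F\|^2+2\|f\|\|e\|$.
\end{proof}

Eq.~\eqref{bloch2} has this form with $G=h^{-1}\Gamma^{1/2}$. Setting $d(t):=\|z(t)\|+\eps$ and using $\eps\le h$, we obtain for every $\mu$
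\begin{equation}\label{apriori}
\|\rho\|_{L^\infty}\le C,\qquad \|d\|_{L^2}\le Ch,\qquad \|\dot x(t)\|\le C\eps^{-1}d(t).
\end{equation}

\section{A closed equation with non-negative rates}\label{Sec_pop}

In this section $\phi$ may be any bounded measurable real function.

\begin{proposition}\label{Pr_pop}
Let $\mu<1$. Let $M(\tau)$ be an off-diagonal Hermitian solution to $\d_\tau M=\Omega M+Q\cV$ with $|M(\tau)|_*\le C/g$. Define
\[
\Psi(\tau,n,m):=2g\gamma(n,m)|M(\tau,n,m)|^2,
\]
and let $y$ solve $\dot y=(\Psi+W)\op y$, $y(0)=x(0)$. Then, on $[0,T]$,
\[
\|x(t)-y(t)\|\le C\theta,\qquad \|z(t)\|\le C\theta+\exp(-\gamma_0t/h^2)\|z(0)\|.
\]
\end{proposition}

\begin{rem}
The solution with $M(0)=0$ is always admissible. Up to a factor, $\Psi$ is then the time-dependent spectrum of the wave in the sense of Eberly and W\'odkiewicz \cite{EW}. It differs by a total time derivative from the time-dependent rate of \cite{BCDG}, which has no sign.
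\end{rem}

\subsection{Corrected populations}

The following identity holds for every $\mu$.

\begin{lemma}\label{corrected}
Let $E$ be a symmetric set of pairs $(n,m)$ with $n\ne m$. Let $M(\tau)$ be a Hermitian solution to $\d_\tau M=\Omega M+\un_E\cV$, supported in $E$, with $|M(0)|_*<\infty$. Set
\[
A:=\nabla_M,\qquad u:=x+\eps A^*z-\tfrac12\eps^2A^*Ax.
\]
Then
\begin{equation}\label{equ}
\dot u=W\op x-\eps^{-1}\nabla_{\cV-\un_E\cV}^*z
+A^*\Big(g\Gamma Ax-2\theta^{-1}\Gamma z+K_\cV z-\tfrac12\eps^2A\dot x\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{grad} we have $\eps^2\dot A=\Omega A+\nabla_{\un_E\cV}$ and $\nabla_{\un_E\cV}^*A=A^*\nabla_{\un_E\cV}=A^*\nabla_\cV$. Since $\Omega+\Omega^*=-2g\Gamma$, it follows that
\begin{align*}
\d_t(\eps A^*z)&=\eps^{-1}\nabla_{\un_E\cV}^*z-2\theta^{-1}A^*\Gamma z+A^*\nabla_\cV x+A^*K_\cV z,\\
\d_t\big(\tfrac12\eps^2A^*Ax\big)&=-gA^*\Gamma Ax+A^*\nabla_\cV x+\tfrac12\eps^2A^*A\dot x.
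\end{align*}
Subtract the second line from the first and add the equation for $x$.
\end{proof}

\subsection{Proof of Proposition~\ref{Pr_pop}}

We use Lemma~\ref{corrected} with $E=\{n\ne m\}$, and set $G:=\sqrt g\,\Gamma^{1/2}A$. Then
\[
\Psi\op=-G^*G,\qquad \eps\|A\|\le C\theta\le C,\qquad \|G\|\le Cg^{-1/2}.
\]

\step{First step: the coherences}
The matrix $w:=z-\eps Ax$ solves
\[
\dot w=\eps^{-2}\Omega w+\eps^{-1}QK_\cV z-\eps A\dot x.
\]
The last two terms have norm at most $Cd/\eps$. Write $w=w_0+w_1$, where $w_0(t):=\exp(t\Omega/\eps^2)w(0)$. On off-diagonal matrices, $\exp(t\Omega/\eps^2)$ has norm at most $\exp(-\gamma_0t/h^2)$. Young's convolution inequality and \eqref{apriori} therefore give
\[
\|w_0\|_{L^1}\le Ch^2,\qquad\|w_0\|_{L^2}\le Ch,\qquad
\|w_1\|_{L^\infty}\le C\theta,\qquad\|w_1\|_{L^2}\le C\theta h.
\]
The bound on $z$ follows. Since $u-x=\frac12\eps A^*(z+w)$, we also obtain
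\begin{equation}\label{ux}
\|u-x\|_{L^\infty}\le C\theta,\qquad\|u-x\|_{L^2}\le C\theta h.
\end{equation}

\step{Second step: absorbing the remainder}
Insert $z=\eps Ax+w_0+w_1$ in the term $\Gamma z$ of \eqref{equ}. We get
\[
\dot u=W\op u-G^*Gu+G^*F+f,
\]
where
\begin{align*}
F&=G(u-x)+g^{-1/2}\Gamma^{-1/2}Q\big(K_\cV z-2\theta^{-1}\Gamma w_1-\tfrac12\eps^2A\dot x\big),\\
f&=W\op(x-u)-2\theta^{-1}A^*\Gamma w_0.
\end{align*}
By the first step and \eqref{apriori},
\[
\|F\|_{L^2}\le Cg^{-1/2}h=C\theta,\qquad \|f\|_{L^1}\le C\theta+C\eps^{-1}h^2\le C\theta.
\]
Lemma~\ref{energy} applied to $u-y$, together with \eqref{ux}, completes the proof.\qed

\section{Reduction to the resonant rates: the main theorem}\label{Sec_main}

\begin{theorem}\label{Th_main}
Let $0<\mu<1$ and $p>0$, and assume Hypothesis~\ref{nonres}. For all $T>0$ there exists $C>0$ such that, for $0\le t\le T$,
\begin{gather*}
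\|\rhod(t)-\rhoapp(t)\|_{l^2}\le C(\eps^\mu+\eps^{1-\mu}),\\
\|\rhond(t)\|\le C\eps^{1-\mu}+\exp(-\gamma_0t\eps^{\mu-2})\|\rhond(0)\|.
\end{gather*}
\end{theorem}

\begin{proof}
We apply Proposition~\ref{Pr_pop} with $M=M_0+QS$, where $M_0:=-\Omega^{-1}QU$. Since $h^2\le\theta$, it remains to prove that $\|y-\rhoapp\|_{L^\infty}\le C(g+h^2)$.

\step{First step: splitting of the rates}
We have $G=G_0+G_1$, where $G_0:=\sqrt g\,\Gamma^{1/2}\nabla_{M_0}$ is constant in time and $G_1:=\sqrt g\,\Gamma^{1/2}\nabla_S$. These operators satisfy $\|G_0\|\le Cg^{-1/2}$ and $\|G_1\|\le Cg^{1/2}$. By \eqref{grad},
\[
G_0^*G_0=-\Psidom\op,\qquad G^*G=G_0^*G_0+2G_0^*G_1+G_1^*G_1.
\]
The cross term is not small, but its primitive is. Indeed
\[
\int_0^\tau QS\,ds=\Omega^{-1}Q(S-S_0)(\tau).
\]
Hence $J(t):=2\int_0^tG_1\,dt'$ has norm at most $C\eps^2g^{-1/2}$, and
\begin{equation}\label{JG}
\|J\|\big(\|G_0\|+\|G\|\big)\le Ch^2.
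\end{equation}
Both $J$ and $G_0$ are operators of the form $\nabla_{M}$, so \eqref{grad} gives $G_0^*J=J^*G_0$.

\step{Second step: removing the cross term}
Set $v:=y+G_0^*Jy=y+J^*G_0y$. Then $\|v-y\|\le Ch^2$, and
\[
\dot v=W\op v-G_0^*G_0v+G_0^*F+f,
\]
where now
\[
F=G_0J^*G_0y-JG^*Gy,\qquad f=-G_1^*G_1y+W\op(y-v)+G_0^*JW\op y.
\]
Lemma~\ref{energy} bounds $\|Gy\|_{L^2}$, and hence $\|G_0y\|_{L^2}$. By \eqref{JG} we get $\|F\|_{L^2}\le Ch^2$ and $\|f\|_{L^1}\le C(g+h^2)$. We conclude by applying Lemma~\ref{energy} to $v-\rhoapp$.
\end{proof}

\section{Past the time-layer: the case when $1\le\mu<\mu_*$}\label{Sec_layer}

Here the damping no longer dominates the coupling, and the two models have different time-layers. We show that they lead to the same polarized state. Note that $p\ne1/2$, since $\mu_*>1$.

\subsection{Setting and statement}

Let $\cF$ be the set of \emph{fast transitions}:
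\begin{align*}
\cF&:=\{(n,m);\ n\ne m,\ U(n,m)\ne0\}&&\text{if }p>1/2,\\
\cF&:=\{(n,m);\ n\ne m,\ U(n,m)\ne0,\ \delta(n,m)=0\}&&\text{if }p<1/2.
\end{align*}
Set $D:=\nabla_{\un_\cF U}$. Its kernel consists of the elements of $l^2$ which are constant on each component of the graph $\cF$. Let $\Pi$ be the orthogonal projection onto $\Ker D$, write $y^\perp:=(1-\Pi)y$, and define
\[
\d_t\rhopol=\Pi W\op\rhopol,\qquad\rhopol(0)=\Pi\rhod(0).
\]
The following two conditions always hold for a finite number of levels.

\begin{hypo}[Separation of detuned levels]\label{detuned}
If $p<1/2$, then
\[
\sup_n\sum_{m;\ \delta(n,m)\ne0}\frac{|U(n,m)|^2}{\delta(n,m)^2}<\infty.
\]
\end{hypo}

\begin{hypo}[Spectral gap]\label{gap}
There is $c>0$ such that $\|Dy\|\ge c\|y^\perp\|$ for all $y\in l^2$.
\end{hypo}

\begin{theorem}\label{Th_layer}
Let $1\le\mu<\mu_*$, and assume Hypotheses~\ref{nonres} and \ref{detuned}.
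\begin{itemize}
\item[(i)] For each $n$, both $\rhod(\cdot,n)$ and $\rhoapp(\cdot,n)$ tend to $\rhopol(\cdot,n)$ in $L^2([0,T])$ as $\eps\to0$.
\item[(ii)] If Hypothesis~\ref{gap} also holds, then for $0\le t\le T$,
\[
\|\rho(t)-\rhopol(t)\|+\|\rhoapp(t)-\rhopol(t)\|\le C\big(\eps^{\mu_*-\mu}+\exp(-ct\eps^{\mu-\mu_*})\big).
\]
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{Th_layer}}

We add a small cross term to the energy, as in the theory of hypocoercivity \cite{DMS}. Set $\kappa=1$, $b=\eps^{\min(1,p)}$ if $p>1/2$, and $\kappa=\eps^{-p}$, $b=\eps$ if $p<1/2$. With $\ell:=b^2/g$, we have in both cases
\[
\kappa^2\ell=\eps^{\mu_*-\mu},\qquad g\le\eps\le h^2\le\ell\le\kappa^{-2}\le1,\qquad
|\Omega(n,m)|\le Cb\ \text{ on }\cF.
\]

\step{First step: the slow variables}
Let $E$ be the set of off-diagonal pairs outside $\cF$. We use Lemma~\ref{corrected} with $M=\un_E(S-\Omega^{-1}QU)$. Hypotheses~\ref{nonres} and \ref{detuned} give $\|A\|\le C\kappa$. Moreover $\nabla_{\cV-\un_E\cV}\Pi=0$, so that $\Pi$ kills the second term on the right of \eqref{equ}. Since $\theta\ge1$,
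\begin{equation}\label{slow}
\Pi u=\Pi x+O(\eps\kappa\|z\|+\eps^2\kappa^2),\qquad
\Pi\dot u=\Pi W\op x+O(\kappa\|z\|+\eps\kappa^2).
\end{equation}
Thus $e:=\Pi u-\rhopol$ satisfies
\begin{equation}\label{eqe}
\dot e=\Pi W\op e+\Pi W\op x^\perp+O(\kappa\|z\|+\eps\kappa^2),\qquad e(0)=O(\eps\kappa).
\end{equation}

\step{Second step: the fast variables}
Set $w:=z-\eps\nabla_Sx$. Then $\|w\|\le Cd$ and
\[
\dot w=\eps^{-2}\Omega w+\eps^{-1}\nabla_Ux+O(d/\eps).
\]
Define $I:=\eps\ell^{-1}\langle w,Dx\rangle$, so that $|I|\le Cd\|x^\perp\|$. The matrix $Dx$ is supported in $\cF$, and $\langle\nabla_Ux,Dx\rangle=\|Dx\|^2$. Using \eqref{apriori} and $b\ge\eps$, we find
\begin{equation}\label{cross}
\dot I\ge\frac1\ell\Big(\|Dx\|^2-C\frac b\eps d\|Dx\|-Cd^2\Big)\ge\frac1{2\ell}\|Dx\|^2-Ch^{-2}d^2.
\end{equation}
Integration in time yields $\|Dx\|_{L^2}^2\le C\ell$.

\step{Third step: convergence without a gap}
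The range of $D^*$ is dense in $(\Ker D)^\perp$, and $x$ is bounded. Hence $\langle x^\perp,f\rangle\to0$ in $L^2([0,T])$ for each $f\in l^2$. By a finite covering, the same holds for $\sup_{f\in\mathcal K}|\langle x^\perp,f\rangle|$ whenever $\mathcal K\subset l^2$ is compact. The remainder in \eqref{eqe} is $O(\kappa h+\eps\kappa^2)=o(1)$ in $L^2$. Duhamel's formula for \eqref{eqe} then shows that $\langle e(t),f\rangle\to0$ uniformly on $[0,T]$, for each $f$. Since
\begin{equation}\label{decomp}
x-\rhopol=x^\perp+e+O(\eps\kappa),
\end{equation}
item (i) holds for $\rhod$.

\step{Fourth step: decay with a gap}
Set $q^2:=\|z\|^2+\|x^\perp\|^2$ and $\cE:=\|\rho\|^2-\|\Pi u\|^2-aI$, where $a>0$ is small and independent of $\eps$. By \eqref{slow} and the bound on $I$,
\[
|\cE-q^2|\le\tfrac12q^2+C\eps^2\kappa^2.
\]
By \eqref{bloch2}, \eqref{slow} and \eqref{cross},
\begin{align*}
\dot\cE&\le-(2\gamma_0-Ca)h^{-2}\|z\|^2-\frac a{2\ell}\|Dx\|^2+2\langle W\op x,x-\Pi u\rangle+C(\kappa\|z\|+\eps\kappa^2)\\
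&\le-c\ell^{-1}q^2+C(\kappa q+\eps\kappa^2).
\end{align*}
Young's inequality gives $\dot\cE\le-c\ell^{-1}\cE+C\kappa^2\ell$, with a smaller $c$. Therefore
\[
q(t)\le C\big(\exp(-ct/\ell)+\kappa\ell\big).
\]
The source terms in \eqref{eqe} are thus $O(\kappa^2\ell)$ in $L^1$, and $\|e\|_{L^\infty}\le C\kappa^2\ell$. With \eqref{decomp}, this proves item (ii) for $\rho$.

\step{Fifth step: the rate equation}
Let $y=\rhoapp$. On $\cF$ we have $\Psidom\ge c\ell^{-1}|U|^2$. Hence
\[
\langle(\un_\cF\Psidom)\op y,y\rangle\le-c\ell^{-1}\|Dy\|^2.
\]
The operator $(\un_\cF\Psidom)\op$ is self-adjoint and vanishes on $\Ker D$, while $(\un_E\Psidom)\op$ has norm at most $Cg\kappa^2\le C$. It follows that $\|Dy\|_{L^2}^2\le C\ell$, and that $\Pi y-\rhopol$ solves \eqref{eqe} with $y^\perp$ and $0$ in place of $x^\perp$ and $z$. Under Hypothesis~\ref{gap} we also have
\[
\d_t\|y^\perp\|^2\le-c\ell^{-1}\|y^\perp\|^2+C\|y^\perp\|,
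\]
whence $\|y^\perp\|\le C(\exp(-ct/\ell)+\ell)$. We conclude as in the two previous steps.\qed

\section{A limiting rate equation for all $\mu<2$}\label{Sec_lim}

We call \emph{resonance classes} the components of the graph in which two levels $n\ne m$ are joined when $U(n,m)\ne0$.

\begin{theorem}\label{Th_lim}
Let $0<\mu<2$ and $p>0$. Assume Hypothesis~\ref{nonres}, and suppose that every resonance class is finite. Then each class has a partition into blocks and carries symmetric rates $\Psilim(n,m)\ge0$, depending only on $U,\gamma,\delta,\mu,p$, with the following property. Let $\Pi$ be the averaging over each block, and let
\begin{equation}\label{limit}
\d_t\rholim=\Pi(\Psilim+W)\op\rholim,\qquad\rholim(0)=\Pi\rhod(0).
\end{equation}
Then $\rho\to\rholim$ in $L^\infty([t_0,T],\cH)$ as $\eps\to0$, for all $0<t_0<T$. If $\mu<\mu_*$, then $\rhoapp$ has the same limit.
\end{theorem}

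The operator $\Lambda:=\Pi\Psilim\op\Pi$ is an orthogonal sum of non-positive symmetric matrices, one for each class. It may be unbounded, and Eq.~\eqref{limit} is understood as
\begin{equation}\label{mild}
\rholim(t)=e^{t\Lambda}\Pi\rhod(0)+\int_0^te^{(t-s)\Lambda}\Pi W\op\rholim(s)\,ds.
\end{equation}

\subsection{The resonant system in finite dimension}

\begin{lemma}\label{finite}
Let $0<\mu<2$, suppose that there are $N<\infty$ levels, and set $L:=\eps^{-2}\Omega+\eps^{-1}K_U$. There exist a partition of the levels into blocks and symmetric rates $\Psilim\ge0$ such that $e^{tL}\to e^{t\Lambda}\Pi P$, locally uniformly in $t>0$.
\end{lemma}

We pass to the limit in the resolvent, as is usual for singularly perturbed semigroups (see \cite{Ku}). The limit is then identified by means of Lindblad's dissipation function \cite{Li}.

\begin{proof}
We shall use that $L+h^{-2}\Gamma$ is a commutator with a skew-Hermitian matrix. In particular $L$ generates contractions, and
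\begin{equation}\label{offdiag}
\gamma_0\|QR\|^2\le h^2\|R\|\,\|LR\|,\qquad R\in\cH.
\end{equation}
Note that $h\to0$, because $\mu<2$.

\step{First step: limit of the resolvent}
The entries of $\cR_\eps:=(1-L)^{-1}$ are quotients of finite linear combinations of real powers of $\eps$. A bounded function of this type has a limit as $\eps\to0$, which it approaches at a power rate. So $\cR_\eps=\cR+O(\eps^\nu)$ for some $\nu>0$. By \eqref{offdiag}, the range $\cA$ of $\cR$ consists of diagonal matrices. Since $\cR+\cR^*\ge0$, we have $\Ker\cR=\Ker\cR^*=\cA^\perp$.

Let $\Pi$ be the orthogonal projection of $\cH$ onto $\cA$, and define $\Lambda:=1-(\cR|_\cA)^{-1}$ on $\cA$. For any family $R$ depending on $\eps$, the identity $R=\cR_\eps(R-LR)$ shows that
\begin{equation}\label{graph}
\text{if }R\to f\text{ and }LR\to X,\text{ then }f\in\cA\text{ and }\Lambda f=\Pi X.
\end{equation}
For $f\in\cA$, set $R_f:=\cR_\eps(1-\Lambda)f$. Then $R_f\to f$ and $LR_f\to\Lambda f$. The matrix $h^{-1}QR_f$ is bounded by \eqref{offdiag}, and its entries are of the above type. It therefore has a limit $\zeta_f$, which is linear in $f$. The identity matrix $\un$ satisfies $L\un=0$, so $\un\in\cA$, $\Lambda\un=0$ and $\zeta_\un=0$.

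\step{Second step: blocks and rates}
Let $R=R_f$, $Z=QR$ and $\zeta=\zeta_f$. Commutators obey Leibniz's rule, and $\Gamma$ commutes with left and right multiplication by diagonal matrices. Hence
\[
L(R^2)=(LR)R+R(LR)+h^{-2}\big((\Gamma Z)Z+Z(\Gamma Z)-\Gamma(Z^2)\big).
\]
The right-hand side converges. By \eqref{graph}, $f^2\in\cA$ and
\begin{equation}\label{carre}
\Lambda(f^2)=\Pi\big(2f\Lambda f+(\Gamma\zeta)\zeta+\zeta(\Gamma\zeta)\big).
\end{equation}
Thus $\cA$ is a unital subalgebra of $\R^N$. It is therefore the space of functions which are constant on the blocks of some partition.

Take $f=\un_B$, where $B$ is a block, and write $\zeta_B$ for $\zeta_f$. Then $R^2-R\to0$, while $L(R^2-R)$ is bounded. By \eqref{offdiag}, $h^{-1}Q(R^2-R)\to0$, which means that $f\zeta_B+\zeta_Bf=\zeta_B$. So $\zeta_B(n,m)$ vanishes unless exactly one of $n,m$ belongs to $B$. Since $\sum_B\zeta_B=0$, we deduce that $\zeta_{B'}=-\zeta_B$ on $B'\times B$. Consequently the rates
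\[
\Psilim(n,m):=2\gamma(n,m)|\zeta_B(n,m)|^2,\qquad\text{where $B$ is the block of $m$},
\]
are symmetric. For $B'\ne B$, Eq.~\eqref{carre} gives
\[
\langle\Lambda\un_B,\un_{B'}\rangle=\sum_{n\in B',\,m\in B}\Psilim(n,m)=\langle\Psilim\op\un_B,\un_{B'}\rangle.
\]
Both $\Lambda$ and $\Psilim\op$ vanish on $\un$, so $\Lambda=\Pi\Psilim\op$ on $\cA$.

\step{Third step: location of the spectrum}
Let $LR=\lambda R$, where $R$ is a complex matrix of norm $1$, and set $Z=QR$. Then $-\re\lambda\ge\gamma_0h^{-2}\|Z\|^2$. For $1\le j\le N$, the commutator does not contribute to $\Tr(R^{j-1}LR)$, and $\Tr((PR)^{j-1}\Gamma Z)=0$. Hence
\[
|\lambda\Tr R^j|=h^{-2}\big|\Tr\big((R^{j-1}-(PR)^{j-1})\Gamma Z\big)\big|\le Ch^{-2}\|Z\|^2\le C|\re\lambda|.
\]
By Newton's identities, these $N$ traces cannot all vanish for a non-zero diagonal matrix. By compactness, there is $c_0>0$ such that $\max_j|\Tr R^j|\ge c_0$ whenever $\|Z\|\le c_0$. Whether $\|Z\|\le c_0$ or not, we obtain
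\begin{equation}\label{sector}
\re\lambda\le-c\min(|\lambda|,h^{-2}).
\end{equation}

\step{Fourth step: convergence of the semigroup}
Fix a contour which surrounds the non-zero eigenvalues of $\cR$ but not $0$. Let $\Pi_\eps$ be the corresponding Riesz projection of $\cR_\eps$. Then $\Pi_\eps=\Pi+O(\eps^\nu)$, and
\[
e^{tL}\Pi_\eps=\frac1{2i\pi}\oint e^{t(1-1/s)}(s-\cR_\eps)^{-1}ds\longrightarrow e^{t\Lambda}\Pi
\]
uniformly on $[0,T]$. Since $\cR_\eps(1-\Pi_\eps)=O(\eps^\nu)$, the eigenvalues of $L$ on the range of $1-\Pi_\eps$ have modulus at least $c\eps^{-\nu}$ for small $\eps$. By \eqref{sector}, their real parts are at most $-c\eps^{-\nu'}$, with $\nu'=\min(\nu,2-\mu)$. Finally $\|L\|\le C\eps^{-2}$, so a unitary triangularization of $L$ on that range gives
\[
\|e^{tL}(1-\Pi_\eps)\|\le C\eps^{-2N^2}\exp(-ct\eps^{-\nu'}),\qquad 0\le t\le T.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Th_lim}}

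The blocks and rates are those given by Lemma~\ref{finite} on each class.

\step{First step: truncation}
Let $\cN$ be a finite union of classes and $\chi=\un_\cN$. Let $\sigma$ solve
\[
\dot\sigma=L\sigma+\varphi,\qquad\varphi:=\chi W\op\rholim,\qquad\sigma(0)=\chi\rho(0)\chi.
\]
This matrix is supported in $\cN\times\cN$. By Lemma~\ref{energy}, it is bounded and $\|Q\sigma\|_{L^2}\le Ch$. Lemma~\ref{finite} applies to the levels of $\cN$. The limit it provides is the orthogonal sum of the limits for each class, because $L$ preserves the matrices supported on one class. In view of \eqref{mild}, $\sigma\to\chi\rholim$ locally uniformly in $t>0$.

\step{Second step: restoring the non-resonant frequencies}
In this step the terms $O(\cdot)$ may depend on $\cN$. By Hypothesis~\ref{nonres}, $K_S$ is uniformly bounded from the matrices supported in $\cN\times\cN$ into $\cH$. Set $\xi:=P\sigma$ and
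\[
\tilde\sigma:=\sigma+\eps K_S\sigma-\tfrac12\eps^2\nabla_S^*\nabla_S\xi=\sigma+O(\eps).
\]
Using $\d_\tau S=\Omega S+\cV-U$, Eq.~\eqref{grad} and $\dot\xi=O(1/\eps)$, we compute
\begin{align*}
(\d_t-\eps^{-2}\Omega-\eps^{-1}K_\cV)\tilde\sigma
={}&\varphi+\eps^{-1}(K_{\Omega S}+K_S\Omega-\Omega K_S)\sigma\\
&+(K_SK_U-K_\cV K_S)\sigma-\nabla_{\cV-U}^*\nabla_S\xi+O(g+\eps).
\end{align*}
In $K_{\Omega S}+K_S\Omega-\Omega K_S$, the terms containing $\delta$ cancel by Leibniz's rule. This operator is therefore $O(g)$, and it vanishes on $\xi$ by \eqref{grad}. Again by \eqref{grad},
\[
P(K_SK_U-K_\cV K_S)\xi=-\nabla_S^*\nabla_U\xi+\nabla_\cV^*\nabla_S\xi=\nabla_{\cV-U}^*\nabla_S\xi.
\]
So the right-hand side above is the sum of $\varphi$, of a bounded off-diagonal matrix $Z$, and of a term
\[
O\big((1+g/\eps)\|Q\sigma\|+g+\eps\big),
\]
whose $L^1$ norm is $O(h+\sqrt g)$. With $G=h^{-1}\Gamma^{1/2}$ we have $Z=G^*F$, where $F=O(h)$. Lemma~\ref{energy} yields
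\[
\|\rho-\sigma\|_{L^\infty}\le C\big(\|\rho(0)-\chi\rho(0)\chi\|+\|\varphi-W\op\xi\|_{L^1}\big)+O(h+\sqrt g),
\]
where $C$ does not depend on $\cN$.

\step{Third step: conclusion}
As $\eps\to0$, $\varphi-W\op\xi$ tends to $(\chi W\op-W\op\chi)\rholim$ in $L^1$. As $\cN$ exhausts the levels, this function, $(1-\chi)\rholim$ and $\rho(0)-\chi\rho(0)\chi$ all tend to zero, uniformly on $[0,T]$. This proves the convergence of $\rho$.

Now let $\mu<\mu_*$. On one class, $\dot\sigma=L\sigma$ is the Bloch equation with $V=U$, $\phi=1$, $\omega(n)=0$ and $W=0$. Theorem~\ref{Th_main} or Theorem~\ref{Th_layer}(ii) shows that $\exp(t\Psidom\op)\to e^{t\Lambda}\Pi$ on this class, locally uniformly in $t>0$. These operators are contractions, so the convergence holds strongly on $l^2$. Comparing Duhamel's formula for \eqref{rate} with \eqref{mild} and using Gronwall's lemma, we obtain $\rhoapp\to\rholim$ uniformly on $[t_0,T]$.\qed

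\section{Optimality of the thresholds and of the estimates}\label{Sec_opt}

\begin{theorem}\label{Th_opt}
Let $\mu,p>0$ and $0<t_0<T$. Each of the following properties holds, as $\eps\to0$, for some system with at most five levels which satisfies Hypothesis~\ref{nonres} and starts in a single level.
\begin{itemize}
\item[(i)] $\|\rhod-\rhoapp\|_{L^\infty([0,T],l^2)}$ is at least $c\eps^{\min(\mu,1-\mu)}$ if $\mu<1$, and at least $c$ if $\mu\ge1$.
\item[(ii)] $\|\rhod-\rhoapp\|_{L^\infty([t_0,T],l^2)}$ is at least $c\eps^{\mu_*-\mu}$ if $1\le\mu<\mu_*$, and at least $c$ if $\mu\ge\mu_*$.
\item[(iii)] If $\mu\ge2$, then $\rhod$ has no limit in $L^1([t_0,T],l^2)$.
\end{itemize}
\end{theorem}

The proof consists of three examples. In all of them $\phi=1$ and $\gamma(n,m)=1$ for $n\ne m$. The matrix $V$ is completed by Hermitian symmetry, and all other coefficients which are not specified vanish.

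\subsection{Two non-resonant levels}

When $\delta=0$, Proposition~\ref{Pr_pop} applies with $M(\tau,n,m)=\cV(\tau,n,m)/(g+i\omega(n,m))$. It gives the constant rates
\begin{equation}\label{lorentz}
\Psi(n,m)=\frac{2g|V(n,m)|^2}{g^2+\omega(n,m)^2}.
\end{equation}
Take two levels with $\omega(1,2)=V(1,2)=1$, and start in level $1$. Then $\rhoapp$ is constant, whereas
\[
x(t,1)-x(t,2)=\exp\big(-4gt/(1+g^2)\big)+O(\theta).
\]
This proves item (i) for $\mu<1/2$, since then $\theta=o(g)$.

\subsection{Three levels in a loop}

Index the levels by $\Z/3\Z$, take $V(n,n+1)=i/\sqrt3$, and start in level $0$. The matrix $\rho$ stays real. Set $s=t/h^2$ and $v(n)=\rho(n+1,n-1)$. Then
\begin{align*}
\d_sx(n)&=\tfrac{2\theta}{\sqrt3}\big(v(n+1)-v(n-1)\big),\\
\d_sv(n)&=-v(n)+\tfrac{\theta}{\sqrt3}\big(v(n+1)-v(n-1)+x(n+1)-x(n-1)\big).
\end{align*}
The Fourier coefficient $X:=\sum_n\exp(-2i\pi n/3)x(n)$ therefore solves
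\[
\d_s^2X+(1-i\theta)\d_sX+2\theta^2X=0,\qquad X(0)=1,\quad\d_sX(0)=0.
\]
The same coefficient of $\rhoapp$ is $\exp(-2\theta^2s)=\exp(-2t/g)$, which equals $e^{-2}$ at $t=g$.

\paragraph{Case when $\mu<1$.}
The characteristic roots are $-2\theta^2-2i\theta^3+O(\theta^4)$ and $-1+O(\theta)$. At $t=g$ we find $X=e^{-2}(1-2i\theta)+O(\theta^2)$. The error is thus at least $c\eps^{1-\mu}$.

\paragraph{Case when $\mu\ge1$.}
If $\mu=1$, then $X$ is a fixed function of $s$, different from $e^{-2s}$. If $\mu>1$, the bound $|\d_sX|\le C\theta$ shows that $X\to1$ at $t=g$, that is at $s=\theta^{-2}$. This completes item (i).

\paragraph{Case when $\mu\ge2$.}
Now $s\le T$, and the roots are $2i\theta-\frac23+O(1/\theta)$ and $-i\theta-\frac13+O(1/\theta)$. Hence
\[
X=\tfrac13\exp(2it/\eps-2s/3)+\tfrac23\exp(-it/\eps-s/3)+O(1/\theta).
\]
This function of $t$ tends weakly to zero, but its modulus is bounded below. This proves item (iii), and item (ii) for $\mu\ge2$.

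\subsection{A Raman transition}

It remains to prove item (ii) for $1\le\mu<2$. Take $V(1,3)=V(2,3)=1$, and start in level $1$. Levels $1$ and $2$ have energy $\Delta$, and level $3$ has energy $0$. If $p<1$ we take $\delta(1)=\delta(2)=1$, so that $\Delta=\eps^p$. If $p\ge1$ we take $\omega(1)=\omega(2)=1$, so that $\Delta=1$.

In the variables of Eq.~\eqref{bloch}, set $X=x(1)-x(2)$, $a+ib=\rho(1,3)-\rho(2,3)$ and $j=\im\rho(1,2)$. Then
\begin{align*}
\eps^2\dot X&=2\eps b,&\eps^2\dot b&=-gb-\Delta a-\eps X,\\
\eps^2\d_tj&=-gj-\eps a,&\eps^2\dot a&=-ga+\Delta b+2\eps j.
\end{align*}
These equations imply the exact identity
\begin{equation}\label{raman}
\d_t(X+\lambda Z)=-\lambda X,
\end{equation}
where
\[
\frac2\lambda:=g+\frac{\Delta^2}{g+2h^2},\qquad
Z:=\eps b-\frac{\eps\Delta}{g+2h^2}(a+2\theta j).
\]
For the rate equation, the corresponding identity is $\dot X=-\lambda_0X$, with $\lambda_0=2g/(g^2+\Delta^2)$ if $p<1$ and $\lambda_0=0$ if $p\ge1$. Since $g\le\eps\le h^2$ and $\eps=o(\Delta)$,
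\[
|Z|\le C\Delta\|z\|,\qquad\lambda\sim\frac{2g+4h^2}{\Delta^2},\qquad\lambda\ge(3-o(1))\lambda_0.
\]
The term $4h^2/\Delta^2$ accounts for the second order transition from level $1$ to level $2$, which Eq.~\eqref{rate} omits.

\paragraph{Case when $\mu_*\le\mu<2$.}
Then $p<1$, $\mu\ge2p$ and $\mu\ge2-2p$. So $\lambda_0\le2$, while $\lambda$ has a limit in $[4,\infty]$. If this limit is finite, \eqref{raman} gives $X=e^{-\lambda t}+o(1)$. If it is infinite, \eqref{raman} gives $\int_{t_0}^TX\,dt\to0$. In both cases $X$ stays at a positive distance from $e^{-\lambda_0t}$ in $L^\infty([t_0,T])$.

\paragraph{Case when $\mu<\mu_*$, and $p<1/2$ or $p\ge1$.}
Then $\lambda$ is of exact order $\eps^{\mu_*-\mu}$. By \eqref{raman},
\[
X(t)=1-\lambda t+O\big(\lambda^2+\lambda\|z(t)\|\big).
\]
Since $\|z\|_{L^2}\to0$, we get $\int_{t_0}^T(e^{-\lambda_0t}-X)\,dt\ge c\lambda$.

\paragraph{Case when $\mu<\mu_*$ and $1/2<p<1$.}
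Here $1/\lambda_0\sim\ell/2$, where $\ell=\eps^{2p-\mu}=\eps^{\mu_*-\mu}$. Add two levels $4$ and $5$, with
\[
W(1,4)=W(4,1)=W(2,5)=W(5,2)=1,
\]
and start in level $4$. With $Y=x(4)-x(5)$, the right-hand side of \eqref{raman} becomes $-\lambda X+Y-X$. By Theorem~\ref{Th_layer}(ii), $|X|+\|z\|+|Y-e^{-t}|\le C\ell$ on $[t_0,T]$. Integrating, we find
\[
\int_{t_0}^TX\,dt=\frac1\lambda\int_{t_0}^Te^{-t}dt+O(\ell^2+\Delta\ell).
\]
The same formula holds for the rate equation, with $\lambda_0$ in place of $\lambda$. Since $1/\lambda_0-1/\lambda\ge c\ell$, Theorem~\ref{Th_opt} is proved.\qed

\begin{rem}
The failure for $\mu_*\le\mu<2$ is not due to the choice of a constant wave. By Theorem~\ref{Th_lim}, the limit depends on the wave only through $U$. The same failure thus occurs for $\phi(\tau)=2\cos\tau$ and $\omega(1)=\omega(2)=\delta(1)=\delta(2)=1$.
\end{rem}

\section{Appendix: small divisors}\label{Sec_app}

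Let $\eta>0$, $a=r-1+\eta$ and $w_n=(1+n)^{1+\eta}$. The assumptions behind \eqref{old} are Hypotheses 1, 2, 4 and 5 of \cite{BCDG}. They are the bounds
\begin{gather}
|\beta\cdot\omega|\ge\frac c{(1+|\beta|)^a}\quad(\beta\ne0),\qquad
|\beta\cdot\omega+\omega(n,m)|\ge\frac c{(1+|\beta|)^aw_nw_m},\label{dioph}\\
\sum_\beta(1+|\beta|)^{aN_\eta}|\phi_\beta|^2<\infty,\qquad
\sup_n\sum_m(w_nw_m)^{N_\eta}|V(n,m)|^2<\infty,\label{decay}
\end{gather}
for some $N_\eta>2\mu/p$. We only require the second bound in \eqref{dioph} when its left-hand side is not zero.

\begin{lemma}
If \eqref{dioph} and \eqref{decay} hold with $N_\eta>\max(2,2\mu/p)$, then Hypothesis~\ref{nonres} holds.
\end{lemma}

\begin{proof}
We use R\"ussmann's observation \cite{Ru} that few divisors can be small at the same time. Fix $n,m$, and set $\xi_\beta=\beta\cdot\omega+\omega(n,m)$ and $s=\max(1,\mu/p)$. The Fourier series of $\phi$ converges absolutely if $r\ge2$, and in $L^2_{\rm loc}$ if $r=1$. Integrating it term by term, we obtain
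\[
|S(\tau,n,m)|\le2|V(n,m)|\sum_{\beta;\ \xi_\beta\ne0}\frac{|\phi_\beta|}{d_\beta},\qquad
d_\beta:=\big|g\gamma(n,m)+i(\xi_\beta+\eps^p\delta(n,m))\big|.
\]
Consider the terms of this sum with $2^j\le1+|\beta|<2^{j+1}$, and set $Y_j=2^{ja}w_nw_m$. Then $|\xi_\beta|\ge c/Y_j$. If $\eps^p|\delta(n,m)|\le|\xi_\beta|/2$, we have $d_\beta\ge c/Y_j$. Otherwise, as in \cite{BCDG}, we note that $n\ne m$ and $\eps^p\ge c/Y_j$, so that $d_\beta\ge\gamma_0\eps^\mu\ge cY_j^{-\mu/p}$. In both cases $d_\beta\ge cY_j^{-s}$.

By \eqref{dioph}, the numbers $\xi_\beta+\eps^p\delta(n,m)$ in this range are at mutual distance at least $c2^{-ja}$. Treating separately the two which are closest to zero, we get
\[
\sum d_\beta^{-2}\le CY_j^{2s}+C2^{2ja}\sum_{k\ge1}k^{-2}\le CY_j^{2s}.
\]
The Cauchy--Schwarz inequality and $N_\eta>2s$ now yield
\[
|S(\tau,n,m)|\le C|V(n,m)|\sum_{j\ge0}2^{-jaN_\eta/2}Y_j^s\le C|V(n,m)|(w_nw_m)^s.
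\]
The second bound in \eqref{decay} completes the proof.
\end{proof}

\begin{rem}
The value $2$ cannot be lowered, either in Theorem~\ref{Th_main} or in \eqref{old}. Let $0<N_\eta<2$, $\mu\le1/3$ and $p>2\mu/N_\eta$. Choose $\eta>0$ and $1<b<3/2$ with $(1+\eta)N_\eta<2b-1$. Take $r=1$, $\omega=1$, $\phi=1$, $\gamma(n,m)=1$ for $n\ne m$, $\delta=0$, $W=0$ and $\omega(0)=0$. For $m\ge1$ set
\[
\omega(m)=\frac1{1+m},\qquad V(0,m)=V(m,0)=\frac1{(1+m)^b},
\]
the other entries of $V$ being zero. Then \eqref{dioph} and \eqref{decay} hold, and $\Psidom=0$. The rates \eqref{lorentz} out of level $0$ have a sum $\Sigma$ of exact order $g^{2b-2}$. If the system starts in level $0$, Proposition~\ref{Pr_pop} gives
\[
\rhod(t,0)=1-\Sigma t+O(\Sigma^2+\theta).
\]
Since $2b-2<1$, the error is much larger than $\eps^\mu+\eps^{1-2\mu}$.
\end{rem}

\begin{thebibliography}{BFNPY19}

\bibitem[BCD04]{BCD}
B.~Bid\'egaray-Fesquet, F.~Castella, and P.~Degond.
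From Bloch model to the rate equations.
{\em Discrete Contin. Dyn. Syst.}, 11:1--26, 2004.

\bibitem[BCDG04]{BCDG}
B.~Bid\'egaray-Fesquet, F.~Castella, E.~Dumas, and M.~Gisclon.
From Bloch model to the rate equations II: the case of almost degenerate energy levels.
arXiv:math/0403298, 2004.

\bibitem[BJT23]{BJT}
B.~Bid\'egaray-Fesquet, C.~Jourdana, and L.~Tr\'emant.
Multi-frequency averaging and uniform accuracy towards numerical approximations for a Bloch model.
arXiv:2308.00372, 2023.

\bibitem[BFGY26]{BFGY}
D.~Burgarth, P.~Facchi, G.~Gramegna, and K.~Yuasa.
Rotating-wave and secular approximations for open quantum systems.
arXiv:2603.26606, 2026.

\bibitem[BFNPY19]{BFNPY}
D.~Burgarth, P.~Facchi, H.~Nakazato, S.~Pascazio, and K.~Yuasa.
Generalized adiabatic theorem and strong-coupling limits.
{\em Quantum}, 3:152, 2019.

\bibitem[CD10]{CD}
F.~Castella and E.~Dumas.
High frequency behaviour of the Maxwell-Bloch model with relaxations: convergence to the Schr\"odinger-Boltzmann system.
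arXiv:1007.4342, 2010.

\bibitem[DMS15]{DMS}
J.~Dolbeault, C.~Mouhot, and C.~Schmeiser.
Hypocoercivity for linear kinetic equations conserving mass.
{\em Trans. Amer. Math. Soc.}, 367:3807--3828, 2015.

\bibitem[EW77]{EW}
J.H.~Eberly and K.~W\'odkiewicz.
The time-dependent physical spectrum of light.
{\em J. Opt. Soc. Am.}, 67:1252--1261, 1977.

\bibitem[HNE12]{HNE}
R.~Han, H.K.~Ng, and B.-G.~Englert.
Raman transitions without adiabatic elimination: a simple and accurate treatment.
arXiv:1209.6569, 2012.

\bibitem[Kur73]{Ku}
T.G.~Kurtz.
A limit theorem for perturbed operator semigroups with applications to random evolutions.
{\em J. Funct. Anal.}, 12:55--67, 1973.

\bibitem[Lin76]{Li}
G.~Lindblad.
On the generators of quantum dynamical semigroups.
{\em Comm. Math. Phys.}, 48:119--130, 1976.

\bibitem[MSOL14]{MSOL}
M.~Marcuzzi, J.~Schick, B.~Olmos, and I.~Lesanovsky.
Effective dynamics of strongly dissipative Rydberg gases.
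arXiv:1409.8170, 2014.

\bibitem[R\"us75]{Ru}
H.~R\"ussmann.
On optimal estimates for the solutions of linear partial differential equations of first order with constant coefficients on the torus.
In {\em Dynamical Systems, Theory and Applications}, Lecture Notes in Phys. 38, pages 598--624. Springer, 1975.

\end{thebibliography}
\end{document}
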